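\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Large incident waves in hyperbolic space]{Nonlinear Helmholtz equations in hyperbolic space with arbitrarily large incident waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\allowdisplaybreaks

\section*{Abstract}

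We solve the stationary scattering problem for
$$
  -\Delta_{\Hy^N}u-\frac{(N-1)^2}{4}u-\lambda^2u=V(x,|u|)u\quad\text{in }\Hy^N,\;N\geq 2,
$$
without smallness assumptions. For every $\lambda>0$, every Herglotz wave is the incident wave of a solution, and all such solutions obey an a priori bound in $L^q(\Hy^N)$ for all $q>2$. The real function $V$ may have any sign and needs no decay or regularity in $x$. It has to vanish like a power at amplitude zero, and at large amplitudes it has to be $o(\log^{3/2}|u|)$ or defocusing. This covers all defocusing powers $p>2$ as well as saturable and logarithmic focusing media. For focusing powers we show that the a priori bound can fail. The proof combines Carleman estimates outside convex sets with a bound for the volume of hyperbolic convex hulls. It also shows that a bounded potential supported in a convex set of finite inradius creates no singular spectrum above the threshold.

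\section{Introduction}

The subject of this paper is the Nonlinear Helmholtz Equation
\begin{equation}\label{eq:NLH}
  Lu-\lambda^2u=V(x,|u|)u\quad\text{in }\Hy^N,\qquad L:=-\Delta_{\Hy^N}-\rho^2,\quad \rho:=\frac{N-1}{2},
\end{equation}
where $N\geq2$, $\lambda>0$ and $V$ is real-valued. The model case is $V=\Gamma(x)|u|^{p-2}$ with $\Gamma\in L^\infty(\Hy^N)$ and $p>2$. In the scattering problem one prescribes a Herglotz wave $\cP g$, $g\in L^2(S^{N-1})$, and asks for a solution that differs from it by an outgoing wave. With $\cR^\pm:=(L-\lambda^2\mp i0)^{-1}$ this means
\begin{equation}\label{eq:LS}
  u=\cP g+\cR^+\big(V(\cdot,|u|)u\big).
\end{equation}
The basic question is whether \eqref{eq:LS} can be solved when $g$ is large. We begin with what is known in $\R^N$.

\medskip

Guti\'errez \cite{Gu} solved the Euclidean version of \eqref{eq:LS} for the cubic nonlinearity, $N=3,4$ and small $g$. Small solutions for other nonlinearities and on asymptotically conic manifolds were obtained by Mandel \cite{Man} and by Gell-Redman, Hassell, Shapiro and Zhang \cite{GHSZ}. These papers use the Contraction Mapping Principle. The closest work on large data is due to Chen, Ev\'equoz and Weth \cite{CEW}, who brought degree theory to the problem and identified a priori bounds as the main difficulty. They treat linearly bounded nonlinearities with coefficients decaying faster than $|x|^{-(N+1)/2}$, and defocusing powers whose coefficient has compact support of restricted diameter. For a medium that fills the whole space there is a further difficulty. A focusing medium in $\R^N$ supports self-trapped beams $e^{i\beta x_1}Q(x_2,\ldots,x_N)$, which have finite flux and do not decay.

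\medskip

The study of \eqref{eq:NLH} was initiated by Casteras and Mandel \cite{CM}. They proved a Limiting Absorption Principle from $L^r(\Hy^N)$ to $L^s(\Hy^N)$ with $r<2<s$ arbitrarily close to $2$. From it they obtained, for all $p>2$, a small solution for each small Herglotz wave (Theorem~1.2 in \cite{CM}; they use the real part of $\cR^+$, and their argument applies to $\cR^+$ as well). They also found large solutions by the dual variational method of \cite{EW}, which does not allow one to prescribe $g$. To our knowledge nothing has been proved about \eqref{eq:LS} for large $g$.

We assume throughout:
\begin{itemize}
\item[(H0)] $V:\Hy^N\times[0,\infty)\to\R$ is measurable in $x$, continuous in $\mu$ and bounded for bounded $\mu$. There are $A>0$ and $\delta\in(0,1]$ with $|V(x,\mu)|\leq A\mu^\delta$ for $\mu\leq1$.
\end{itemize}
A \emph{scattering solution} for $g$ is a solution of \eqref{eq:LS} that lies in $L^q(\Hy^N)$ for all $q\in(2,\infty]$. It belongs to $W^{2,q}(\Hy^N)$ for all $q\in(2,\infty)$, solves \eqref{eq:NLH} and tends to zero at infinity. We write $\|g\|$ for the norm of $L^2(S^{N-1})$. Our main result is the following.

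\begin{thm}\label{thm:main}
Let $N\geq2$, $\lambda>0$, and assume (H0) and
\begin{equation}\tag{H1}
  \sup_{x\in\Hy^N}|V(x,\mu)|=o\big((\log\mu)^{3/2}\big)\quad\text{as }\mu\to\infty.
\end{equation}
Then there is a scattering solution for every $g\in L^2(S^{N-1})$. Moreover, all scattering solutions satisfy
\begin{equation}\label{eq:apriori}
  \|u\|_{L^q(\Hy^N)}\leq C_q\|g\|\,e^{\|g\|}\qquad(2<q\leq\infty).
\end{equation}
If $V$ is bounded, then $e^{\|g\|}$ can be replaced by $(1+\|g\|)^m$ for some $m$.
\end{thm}

There is no condition on the sign of $V$, on its monotonicity in $\mu$, or on its dependence on $x$. Examples are $\Gamma|u|^2/(1+|u|^2)$ and $\Gamma\log(1+|u|^2)$ for any real $\Gamma\in L^\infty(\Hy^N)$. Arbitrary growth is allowed if the medium is eventually defocusing.

\begin{thm}\label{thm:defocusing}
Let $N\geq 2$, $\lambda>0$, and assume (H0) and
\begin{equation}\tag{H2}
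  V(x,\mu)\leq-\rho^2-\lambda^2\quad\text{for all $x\in\Hy^N$ and $\mu\geq\mu_0$}
\end{equation}
for some $\mu_0>0$. Then there is a scattering solution for every $g\in L^2(S^{N-1})$, and all scattering solutions satisfy $\|u\|_{L^q(\Hy^N)}\leq C_q\|g\|(1+\|g\|)^m$ for $2<q\leq\infty$.
\end{thm}

This applies to $\Gamma|u|^{p-2}u$ for every $p>2$ and every $\Gamma\in L^\infty(\Hy^N)$ with $\sup\Gamma<0$. It also applies to the cubic-quintic nonlinearity $\Gamma|u|^2u-|u|^4u$ with any real $\Gamma\in L^\infty(\Hy^N)$.

\begin{rmq}
(a) In both theorems, every scattering solution for a small $g$ is small. So whenever the contraction argument of \cite{CM} applies, the solution it produces is the only one.

(b) Let $V=\Gamma|u|^{p-2}$ with arbitrary real $\Gamma\in L^\infty(\Hy^N)$ and $p>2$. Truncating $V$, we see that $\|u\|_{L^q(\Hy^N)}$ is bounded in terms of $\|g\|$ and $\|u\|_{L^\infty(\Hy^N)}$. Only the amplitude can blow up.
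\end{rmq}

For focusing powers the amplitude can indeed blow up, so that \eqref{eq:apriori} needs some restriction on the growth of $V$. As usual $2^*=2N/(N-2)$, and $2^*=\infty$ if $N=2$.

\begin{thm}\label{thm:counter}
Let $N\geq2$, $\lambda>0$, $2<p<2^*$ and $V=1_{B_1}(x)|u|^{p-2}$. Then there are scattering solutions $u_k$ for data $g_k$ such that $\|g_k\|\to0$ and $\|u_k\|_{L^\infty(\Hy^N)}\to\infty$.
\end{thm}

We do not know whether \eqref{eq:LS} is solvable for all $g$ in the case of a focusing power, even for $\Gamma\equiv1$.

\medskip

The reason behind Theorem~\ref{thm:main} is that a waveguide in $\Hy^N$ loses energy at a definite rate along its whole length. Our last result expresses this in linear terms. Little is known about the spectrum of Schr\"odinger operators on $\Hy^N$ whose potential does not decay; see the discussion in \cite{HLMSU}.

\begin{thm}\label{thm:linear}
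Let $W\in L^\infty(\Hy^N)$ be real and vanish outside a closed convex set $\mathcal K$ that does not contain arbitrarily large balls. Then the spectrum of $L+W$ contains $[0,\infty)$ and is purely absolutely continuous on $(0,\infty)$.
\end{thm}

For instance, $W$ may be any bounded real function on a neighbourhood of finite width of a geodesic or of a totally geodesic hyperplane.

\medskip

Let us describe the proof of \eqref{eq:apriori}. It uses no Morawetz or Pohozaev identity for the nonlinearity. We consider the convex hull $\cC$ of the set $\{|u|\geq\eps\}$. Outside $\cC$ the equation is almost linear, and a Carleman estimate that is uniform over all convex sets controls $u$ near $\partial\cC$ by $g$. By a theorem of Benjamini and Eldan \cite{BE}, a fixed proportion of $\{|u|\geq\eps\}$ lies close to $\partial\cC$. Each such point is seen from outside by unique continuation, provided that $|u|$ is not much larger than $\eps$ nearby. We secure this last condition by showing that the level sets of $u$ grow at a definite rate as the level decreases. Altogether $g$ controls the volume of $\{|u|\geq\eps\}$, and the result of \cite{CM} controls the rest.

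The energy functional in our Carleman estimate goes back to Kato \cite{Kato}, and we use it in the manner of \cite{CV,Dat}. Convexity of the distance function was exploited for unique continuation at infinity by Mazzeo \cite{Maz} and by Vasy and Wunsch \cite{VW}. The exponent $3/2$ in (H1) comes from the exponent $2/3$ in quantitative unique continuation \cite{Mes,BK}, as it does in the control of semilinear heat equations \cite{FZ}.

\medskip

Section~\ref{sec:Carleman} contains the linear estimates and Section~\ref{sec:level} the study of level sets. The four theorems are proved in Sections~\ref{sec:main}--\ref{sec:linear}. We write $B(x,R)$ for a geodesic ball, $B_R$ for the one centered at the origin, $|E|$ for the volume of a set $E$, and $E_R$ for its open $R$-neighbourhood. The norm of $L^q(\Hy^N)$ is $\|\cdot\|_q$, and $\Delta=\Delta_{\Hy^N}$. Constants $c,C>0$ may depend on $N$ and, locally uniformly, on $\lambda$. In Section~\ref{sec:main} they also depend on $A,\delta$ and on an upper bound for $\mu\mapsto\sup_x|V(x,\mu)|$. They never depend on $u$, on $g$ or on the convex set $\cC$.

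\section{Resolvent and Carleman estimates}\label{sec:Carleman}

We first collect known facts. In the ball model the Herglotz waves are
$$
  \cP g(x)=\int_{S^{N-1}}\Big(\frac{1-|x|^2}{|x-\xi|^2}\Big)^{\rho+i\lambda}g(\xi)\,d\xi .
$$
By Corollary~2.1 in \cite{CM}, which builds on \cite{HS,CH},
\begin{equation}\label{eq:LAP}
  \|\cR^\pm f\|_s\leq C_{r,s}\|f\|_r\qquad\text{if }1<r<2<s<\infty,\quad \frac1r-\frac1s<\frac2N.
\end{equation}
Stone's formula and the Plancherel theorem on $\Hy^N$ \cite{Hel} give
\begin{equation}\label{eq:Stone}
  \cR^+-\cR^-=2ic_\lambda\cP\cP^*,\qquad c_\lambda>0.
\end{equation}
Together with interior elliptic estimates, this shows that $\cP:L^2(S^{N-1})\to L^q(\Hy^N)$ is bounded for all $q\in(2,\infty]$. Suppose that $u=\cP g+\cR^+f$ with $f\in L^r(\Hy^N)$, $r<2$ close to $2$, and that $u\bar f$ is real. Then $0=\Imag\langle u,f\rangle=\Imag\langle g,\cP^*f\rangle+c_\lambda\|\cP^*f\|^2$, and hence
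\begin{equation}\label{eq:optical}
  \|\cP^*f\|\leq c_\lambda^{-1}\|g\|.
\end{equation}
This is the only place where the proof of \eqref{eq:apriori} uses that $V$ is real.

If $f\in L^2(\Hy^N)$ has compact support and $u=\cP g+\cR^+f$, then
\begin{equation}\label{eq:mean}
  \limsup_{R\to\infty}\frac1R\int_{B_R}\big(|u|^2+|\nabla u|^2\big)\leq C\big(\|g\|^2+\|\cP^*f\|^2\big).
\end{equation}
For $\cP g$ this is in \cite{Str,Io}. The kernel of $\cR^+$ is asymptotic to a multiple of $e^{(i\lambda-\rho)d(x,y)}$. So in polar coordinates $(R,\xi)$ the function $e^{(\rho-i\lambda)R}\cR^+f$ converges uniformly to a multiple of $\cP^*f(\xi)$. The gradient is controlled by interior estimates.

We also need propagation of smallness. For every $R\geq2$ there are $C_R>0$ and $\vartheta\in(0,1)$ with the following property. If $\tau\geq1$, $|\Delta u|\leq\tau^{3/2}|u|$ in $B(x,2R)$, and $B'\subset B(x,R)$ is a unit ball, then
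\begin{equation}\label{eq:three}
  \sup_{B(x,1)}|u|\leq e^{C_R\tau}\,\|u\|_{L^2(B')}^{\vartheta}\,\|u\|_{L^2(B(x,2R))}^{1-\vartheta}.
\end{equation}
This is the standard three-ball inequality, iterated along a chain of balls; see \cite{LL,BK}. The dependence on $\tau$ arises because the local Carleman estimate absorbs the potential as soon as its large parameter exceeds $C\tau$.

\medskip

Now let $\cC$ be a closed convex set with smooth boundary, and put $t:=\dist(\cdot,\cC)$. We identify the exterior of $\cC$ with $(0,\infty)\times\partial\cC$ and write a prime for $\partial_t$. On the level set $\Sigma_t$ we denote by $\nabla_t$, $\Delta_t$, $S$ and $dA_t$ the gradient, the Laplacian, the second fundamental form and the area element. By convexity the principal curvatures of $\Sigma_t$ lie between $\tanh t$ and $\coth t$. Therefore
\begin{equation}\label{eq:curv}
  \Delta=\partial_t^2+(2\rho+\epsilon)\partial_t+\Delta_t,\qquad |\epsilon|\leq Ce^{-2t}\quad(t\geq1),
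\end{equation}
and the measure $d\sigma_t:=e^{-2\rho t}dA_t$ satisfies $(d\sigma_t)'=\epsilon\,d\sigma_t$. Given parameters $a\geq0$ and $b\geq1$, we define
\begin{gather*}
  \phi(t):=at+8b(1-e^{-t/8}),\qquad Q:=\lambda^2+(\phi')^2-\phi'',\\
  \beta:=1-\frac{\lambda^2}{Q},\qquad \omega(t):=\exp\int_0^t\beta .
\end{gather*}
Then $\omega$ is increasing, $1\leq\omega\leq e^t$, and $\omega$ is bounded if $a=0$.

\begin{lem}\label{lem:energy}
There is $t_0\geq2$, independent of $\cC,a,b$, such that the following holds. Let $w\in H^2_{loc}$, and assume that $\cC$ or the support of $w$ is compact. Put $v:=e^{\rho t+\phi}w$, $h:=e^{\rho t+\phi}(\lambda^2-L)w$ and
$$
  \cE(t):=\int_{\Sigma_t}\big(|v'|^2+Q|v|^2-|\nabla_tv|^2\big)\,d\sigma_t .
$$
Then for almost all $t\geq t_0$
\begin{equation}\label{eq:energy}
  (\omega\cE)'\geq\omega\int_{\Sigma_t}\Big(4\phi'|v'|^2+\frac12(\phi')^2|v|^2+\frac12|\nabla_tv|^2+2\Real(h\bar v')\Big)\,d\sigma_t .
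\end{equation}
\end{lem}

\begin{proof}
By density we may take $w$ smooth. From \eqref{eq:curv} we get
$$
  v''+\Delta_tv+Qv=h+(2\phi'-\epsilon)v'+\epsilon(\rho+\phi')v .
$$
We differentiate $\cE$ and integrate by parts on $\Sigma_t$. This gives
$$
  \cE'=\int_{\Sigma_t}\Big(4\phi'|v'|^2+Q'|v|^2+2S(\nabla_tv,\nabla_t\bar v)+2\Real(h\bar v')+e\Big)\,d\sigma_t,
$$
where
$$
  e=\epsilon\big(Q|v|^2-|v'|^2-|\nabla_tv|^2\big)+2\epsilon(\rho+\phi')\Real(v\bar v').
$$
No derivative of $\epsilon$ occurs. We have $\rho+\phi'\leq C\sqrt Q$, and $b\geq 1$ gives $\beta\geq|\phi''|/(\lambda^2+|\phi''|)\geq ce^{-t/8}$. So we can fix $t_0\geq2$ such that
$$
  |e|\leq\frac\beta4\big(|v'|^2+Q|v|^2+|\nabla_tv|^2\big)\qquad(t\geq t_0).
$$
Furthermore $Q'\geq-\frac14(Q-\lambda^2)=-\frac14\beta Q$ and $\beta Q\geq(\phi')^2$, while $2\tanh t-\frac54\beta\geq\frac12$ for $t\geq2$. Since $(\omega\cE)'=\omega(\cE'+\beta\cE)$, the claim follows.
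\end{proof}

The number $t_0$ is fixed from now on. The first consequence of the lemma is an observability estimate from infinity that is uniform over all convex sets.

\begin{prop}\label{prop:exterior}
Let $\gamma>0$ and $t_1>t_0+2$. There is $C_{\gamma,t_1}$ with the following property. Let $\cC$ be a compact convex set with smooth boundary. Let $u=\cP g+\cR^+f$, where $f\in L^s\cap L^{s'}$ for some $s\in(2,2+\frac1N]$. Then
\begin{align*}
  \int_{\{t_0+2\leq t<t_1\}}|u|^2&\leq\gamma\int_{\{t_0<t<t_0+1\}}\big(|u|^2+|\nabla u|^2\big)\\
  &\quad+C_{\gamma,t_1}\Big(\|g\|^2+\|\cP^*f\|^2+\int_{\{t>t_0\}}|f|\big(|u|+|\nabla u|\big)\Big).
\end{align*}
\end{prop}

\begin{proof}
If we replace $f$ by $1_{B_k}f$ and let $k\to\infty$, the corresponding functions converge to $u$ in $W^{2,s}$, and all terms converge. So we may assume that $f$ has compact support.

Let $\chi=\chi(t)$ be a cutoff with $\chi=0$ for $t\leq t_0$ and $\chi=1$ for $t\geq t_0+1$. We apply Lemma~\ref{lem:energy} with $a=0$ and $w=\chi u$, so that $(L-\lambda^2)w=\chi f+[L,\chi]u$. Here $|[L,\chi]u|\leq C(|u|+|\nabla u|)$ by \eqref{eq:curv}. The functions $\phi$, $\phi'$, $Q$ and $\omega$ are bounded in terms of $b$, and $\{t<T\}$ lies in a ball $B_{T+R}$ with $R$ independent of $T$. So \eqref{eq:mean} gives
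$$
  \liminf_{T\to\infty}\omega(T)\cE(T)\leq C_b\big(\|g\|^2+\|\cP^*f\|^2\big).
$$
We integrate \eqref{eq:energy} from $t_0$ to infinity. For the part $h_1$ of $h$ that comes from the commutator we use $2|h_1||v'|\leq\phi'|v'|^2+|h_1|^2/\phi'$. Since $\phi'\geq e^{-t_1/8}$ for $t\leq t_1$ and $\omega$ is increasing, we obtain
\begin{align*}
  e^{2\phi(t_0+2)}\int_{\{t_0+2\leq t<t_1\}}|u|^2&\leq C_{t_1}e^{2\phi(t_0+1)}\int_{\{t_0<t<t_0+1\}}\big(|u|^2+|\nabla u|^2\big)\\
  &\quad+C_{b,t_1}\Big(\|g\|^2+\|\cP^*f\|^2+\int_{\{t>t_0\}}|f|\big(|u|+|\nabla u|\big)\Big).
\end{align*}
As $\phi(t_0+2)-\phi(t_0+1)\geq cb$, it remains to choose $b$ large.
\end{proof}

The second consequence is that a solution decays at most exponentially into a half-space. It matters that the rate does not depend on the parameter $\ell$.

\begin{prop}\label{prop:half}
Let $D$ be an open half-space and $t=\dist(\cdot,\Hy^N\setminus D)$. Let $\tau,\ell\geq1$ and $t(y_0)=t_0+3$. Assume
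$$
  |u|\leq1\text{ in }D,\qquad|\Delta u|\leq\tau^{3/2}|u|\text{ in }D,\qquad\|u\|_{L^2(B(y_0,1))}\geq e^{-\ell}.
$$
Then for every $j\geq t_0+4$ there is $y\in D$ with $j-1\leq t(y)\leq j+2$ and $|u(y)|\geq e^{-C(\ell+\tau j)}$.
\end{prop}

\begin{proof}
We take $\cC=\Hy^N\setminus D$ and $a\geq1$. If $w$ has compact support in $\{t\geq t_0\}$, then integration of \eqref{eq:energy} yields
\begin{equation}\label{eq:Carleman}
  \int\omega e^{2\phi}\big(a^2|w|^2+|\nabla w|^2\big)\leq\frac Ca\int\omega e^{2\phi}|(L-\lambda^2)w|^2 .
\end{equation}
Let $\chi=\chi(t)$ be supported in $[t_0,j+1]$ and equal to $1$ on $[t_0+1,j]$, with uniformly bounded derivatives. The function $\zeta:=(\cosh d(\cdot,y_0))^{-N}$ lies in $L^2(\Hy^N)$ and satisfies $|\nabla\zeta|+|\Delta\zeta|\leq C\zeta$. Interior estimates give $|\nabla u(y)|\leq C\tau^{3/2}\sup_{B(y,1)}|u|$ for $t(y)\geq 1$. By a cutoff argument, \eqref{eq:Carleman} therefore applies to $w=\chi\zeta u$. We have
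$$
  |(L-\lambda^2)w|\leq C\big(\tau^{3/2}|w|+|\nabla w|\big)+C\zeta\big(|u|+|\nabla u|\big)1_{\{t_0<t<t_0+1\}\cup\{j<t<j+1\}}.
$$
We choose $a=C'\tau$ with $C'$ so large that the first term is absorbed. With $U:=\sup\{|u(y)|:j-1\leq t(y)\leq j+2\}$ we get
$$
  e^{2\phi(t_0+2)-2\ell}\leq C\tau^3\big(e^{2\phi(t_0+1)}+e^{j+2\phi(j+1)}U^2\big).
$$
Now let $b=C''(\ell+\tau)$, with $C''$ so large that the first summand on the right contributes at most half of the left-hand side. Then the second summand is at least as large as the first, so $e^{j+2\phi(j+1)}U^2\geq1$. The claim follows from $\phi(j+1)\leq a(j+1)+8b$.
\end{proof}

\section{Level sets of decaying solutions}\label{sec:level}

In this section $u\in H^2_{loc}(\Hy^N)$ is continuous, tends to zero at infinity and satisfies
\begin{equation}\label{eq:diffineq}
  |\Delta u|\leq\tau(|u|)^{3/2}|u|,\qquad\tau(\mu):=\tau_1+\eta\log_+\mu,
\end{equation}
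for some $\tau_1\geq1$ and $\eta\geq0$. The constants do not depend on $\tau_1$ and $\eta$. For $\mu>0$ we put
$$
  \cN(\mu):=\{x:|u(x)|\geq\mu\},\qquad n(\mu):=|\cN(\mu)_1|.
$$
The function $n$ is nonincreasing. It is comparable to the cardinality of a maximal $2$-separated subset of $\cN(\mu)$, and either $n(\mu)=0$ or $n(\mu)\geq|B_1|$. For every set $E\subset\Hy^N$ we have
\begin{equation}\label{eq:geometry}
  |E_R|\leq C_R|E_1|,\qquad|E_R|\geq e^{(N-1)R}|E|,\qquad|\conv(E_1)|\leq C|E_1|.
\end{equation}
The first inequality follows from a covering argument and the second, for measurable $E$, from the linear isoperimetric inequality. The third is the theorem of Benjamini and Eldan \cite{BE}.

If $\cN(\mu)\neq\emptyset$, a \emph{hull at level $\mu$} is a compact convex set $\cC$ with smooth boundary such that
$$
  \cN(\mu)\subset\cC\subset\conv(\cN(\mu)_1).
$$
Such sets exist, since hyperbolic convexity is Euclidean convexity in the Klein model. They satisfy $|\cC|\leq Cn(\mu)$.

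\begin{lem}\label{lem:good}
There is $c_0\in(0,1)$ with the following property. Let $\cC$ be a hull at level $\mu$, and let $\mu_+>\mu$ satisfy $n(\mu_+)\leq c_0n(\mu)$. Then there are at least $c\,n(\mu)$ pairwise disjoint open half-spaces $D_i\subset\Hy^N\setminus\cC$ and points $y_i\in D_i$ such that $\dist(y_i,\cC)=t_0+4$, $\dist(y_i,\partial D_i)=t_0+3$ and
\begin{equation}\label{eq:good}
  \|u\|_{L^2(B(y_i,1))}\geq\mu\,\exp\Big(-C\tau(\mu_+)-C\log\frac{\mu_+}{\mu}\Big).
\end{equation}
\end{lem}

\begin{proof}
For $z\in\partial\cC$ let $\nu_z$ be the unit speed geodesic that starts at $z$ in the direction of the outer normal. Let $D_z$ be the open half-space beyond the hyperplane orthogonal to $\nu_z$ at $\nu_z(1)$. The set $\cC$ lies behind the hyperplane orthogonal to $\nu_z$ at $z$.

Let $y\in D_z$, and let $y^*$ be the point of $\cC$ nearest to $y$. The segment $[y,y^*]$ crosses both hyperplanes. A geodesic segment at distance at least $R$ from $\nu_z$ projects to a piece of $\nu_z$ of length $O(e^{-R})$. So $[y,y^*]$ contains a point $y'$ with $d(y',z)\leq C_1$. Then $d(y',y^*)=\dist(y',\cC)\leq C_1$, and hence $d(y^*,z)\leq2C_1$. It follows that $D_z\cap D_{z'}=\emptyset$ whenever $d(z,z')>4C_1$.

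Let $X$ be a maximal $2$-separated subset of $\cN(\mu)$, and let $E$ be the union of the balls $B(x,1)$ over those $x\in X$ with $B(x,R_0)\subset\cC$. Then $E_{R_0-1}\subset\cC$. By \eqref{eq:geometry} we have $|E|\leq Ce^{-(N-1)R_0}n(\mu)$. We fix $R_0$ so large that these points make up at most a quarter of $X$.

Put $R_1:=R_0+t_0+6$. At most $Cn(\mu_+)$ points of $X$ lie within distance $2R_1$ of $\cN(\mu_+)$. We fix $c_0$ so small that these, too, make up at most a quarter of $X$.

From the remaining half we select at least $c\,n(\mu)$ points $x_i$ at mutual distances larger than $2R_0+4C_1$. We choose $z_i\in\partial\cC$ with $d(x_i,z_i)\leq R_0$, and we put $D_i:=D_{z_i}$ and $y_i:=\nu_{z_i}(t_0+4)$. The half-spaces $D_i$ are disjoint. Moreover $|u(x_i)|\geq\mu$, $|u|<\mu_+$ in $B(x_i,2R_1)$, and $B(y_i,1)\subset B(x_i,R_1)$. So \eqref{eq:three} gives \eqref{eq:good}.
\end{proof}

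The next result supplies the hypothesis of Lemma~\ref{lem:good} at every level. For $\eta=0$ it says that $n(\mu)$ grows at least like a negative power of $\mu$ as $\mu$ decreases.

\begin{prop}\label{prop:level}
There are $\theta,\eta_0,C>0$ such that \eqref{eq:diffineq} with $\eta\leq\eta_0$ implies
\begin{equation}\label{eq:level}
  n(\mu')\leq C\exp\Big(-\theta\int_\mu^{\mu'}\frac{dm}{m\,\tau(m)}\Big)\,n(\mu)\qquad\text{for all }0<\mu\leq\mu'.
\end{equation}
\end{prop}

\begin{proof}
We use $\sigma=\int_1^\mu\frac{dm}{m\tau(m)}\in\R$ as a variable. We write $\mu(\sigma)$ for the inverse function and $\tilde n(\sigma):=n(\mu(\sigma))$. Note that
$$
  \frac{d\log\mu}{d\sigma}=\tau,\qquad 0\leq\frac{d\log\tau}{d\sigma}\leq\eta .
$$
Let $\theta\in(0,1)$, and let $\sigma_0$ be such that $\tilde n(\sigma_0)>0$. Since $u$ is bounded, we can choose $\sigma\geq\sigma_0$ with
\begin{equation}\label{eq:max}
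  e^{\theta\sigma'}\tilde n(\sigma')\leq2e^{\theta\sigma}\tilde n(\sigma)\qquad\text{for all }\sigma'\geq\sigma_0 .
\end{equation}
From now on $\mu=\mu(\sigma)$ and $\tau=\tau(\mu)$. Put $l:=\theta^{-1}\log(2/c_0)$ and $\mu_+:=\mu(\sigma+l)$. By \eqref{eq:max} we have $n(\mu_+)\leq c_0n(\mu)$. If $\eta l\leq1$, then $\tau(\mu_+)\leq e\tau$ and $\log(\mu_+/\mu)\leq e\tau l$. Lemma~\ref{lem:good} thus provides at least $c\,n(\mu)$ disjoint half-spaces $D_i$ such that
$$
  |u|<\mu\text{ in }D_i,\qquad\|u\|_{L^2(B(y_i,1))}\geq\mu e^{-C\tau/\theta}.
$$
In each $D_i$ we apply Proposition~\ref{prop:half} to $u/\mu$, with $j=t_0+5k$ for $k=1,\ldots,\lceil1/\theta\rceil$. This gives at least $c\,\theta^{-1}n(\mu)$ points in all, at mutual distances at least $2$, where
$$
  |u|\geq\mu_-:=\mu\,e^{-C_2\tau/\theta}.
$$
The constants $c$ and $C_2$ do not depend on $\theta$. If $\eta\leq\theta/(2C_2)$, then $\tau(\mu_-)\geq\tau/2$, and so $\mu_-\geq\mu(\sigma-2C_2/\theta)$. Hence
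$$
  \tilde n(\sigma-2C_2/\theta)\geq c_2\,\theta^{-1}\tilde n(\sigma),
$$
with $c_2>0$ independent of $\theta$.

We now fix $\theta$ so small that $c_2\theta^{-1}>2e^{2C_2}$, and then we put $\eta_0:=\min\{1/l,\theta/(2C_2)\}$. The last inequality contradicts \eqref{eq:max} unless $\sigma-2C_2/\theta<\sigma_0$. Since $\tilde n$ is nonincreasing, \eqref{eq:max} now gives
$$
  e^{\theta\sigma'}\tilde n(\sigma')\leq2e^{2C_2}e^{\theta\sigma_0}\tilde n(\sigma_0)\qquad\text{for all }\sigma'\geq\sigma_0,
$$
which is \eqref{eq:level}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $u$ be a scattering solution for $g$, and put $f:=V(\cdot,|u|)u$ and $F:=\|g\|^2$. By (H0) and (H1) we have $|f|\leq C|u|^{1+\delta}$. We fix $\eta:=\min\{\eta_0,\theta/12\}$, or $\eta:=0$ if $V$ is bounded. By (H1) the inequality \eqref{eq:diffineq} holds with a suitable constant $\tau_1$. We further fix
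$$
  \kappa:=\min\Big\{\frac\delta{10},\frac1N\Big\},\qquad s:=2+\kappa,\qquad r:=s'.
$$
Then \eqref{eq:LAP} applies to $(r,s)$, and $f\in L^r\cap L^s$. For $0<\eps\leq1$ we define
$$
  I(\eps):=\int_{\{|u|<\eps\}}|u|^{2+\delta},\qquad J(\eps):=\|u\|_{L^s(\{|u|<\eps\})}.
$$

\medskip

\noindent\textbf{\textit{Step 1: The volume of a level set.}} We claim that
\begin{equation}\label{eq:step1}
  \eps^2n(\eps)\leq C\big(F+I(\eps)\big)\qquad(0<\eps\leq1).
\end{equation}
We may assume $n:=n(\eps)>0$. Let $\cC$ be a hull at level $\eps$ and $t=\dist(\cdot,\cC)$. Put $R:=t_0+6$, $t_1:=t_0+2+2R$ and
$$
  M_{\rm in}:=\int_{\{t<t_0+2\}}\min\{|u|,\eps\}^2,\qquad M_{\rm out}:=\int_{\{t_0+2\leq t<t_1\}}|u|^2 .
$$
Both integrals are finite. Since $\tau$ is nondecreasing, the integral in \eqref{eq:level} from $\eps$ to $K_0\eps$ is at least the one from $1$ to $K_0$, and the latter tends to infinity with $K_0$. So there is a constant $K_0$ such that $n(K_0\eps)\leq c_0n(\eps)$ for all $\eps\leq1$. The balls $B(y_i,1)$ from Lemma~\ref{lem:good} are disjoint and lie in $\{t_0+2\leq t<t_1\}$. Thus
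\begin{equation}\label{eq:nM}
  \eps^2n\leq CM_{\rm out}.
\end{equation}

Next we estimate $M_{\rm in}$. Some care is needed, because the volume of $\{t<t_0+2\}$ is not controlled by $n$ when $\cC$ has long thin parts. Let
$$
  Z:=\cN(\eps)\cup\{x:B(x,1)\subset\cC\}.
$$
Then $Z_1\subset\conv(\cN(\eps)_1)$, so $|Z_{2R}|\leq Cn$ by \eqref{eq:geometry}. Hence $Z_{2R}$ contributes at most $C\eps^2n$ to $M_{\rm in}$.

Let $x\in\{t<t_0+2\}\setminus Z_{2R}$. Then $x$ lies outside $\cC$ or within distance $1$ of $\partial\cC$. Following an outer normal, we find a unit ball $B'\subset B(x,R)\cap\{t_0+2<t<t_0+4\}$. In $B(x,2R)$ we have $|u|<\eps$ and thus $|\Delta u|\leq C|u|$. By \eqref{eq:three} and Young's inequality, for every $\gamma>0$,
\begin{equation}\label{eq:Young}
  \int_{B(x,1)}|u|^2\leq C_\gamma\int_{B'}|u|^2+\gamma\int_{B(x,2R)}|u|^2 .
\end{equation}
We sum this over a maximal $1$-separated set of such points $x$. The balls involved have bounded overlap and lie in $\{t<t_1\}$. So
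$$
  M_{\rm in}\leq C\eps^2n+C_\gamma M_{\rm out}+C\gamma(M_{\rm in}+M_{\rm out}).
$$
Choosing $\gamma$ small and using \eqref{eq:nM}, we get $M_{\rm in}\leq CM_{\rm out}$.

Outside $\cC$ we have $|u|<\eps$ and $|\Delta u|\leq C|u|$. Interior estimates and H\"older's inequality therefore give
$$
  \int_{\{t_0<t<t_0+1\}}\big(|u|^2+|\nabla u|^2\big)\leq CM_{\rm in},\qquad\int_{\{t>t_0\}}|f|\big(|u|+|\nabla u|\big)\leq CI(\eps).
$$
By Proposition~\ref{prop:exterior} and \eqref{eq:optical},
$$
  M_{\rm out}\leq C\gamma M_{\rm out}+C_\gamma\big(F+I(\eps)\big).
$$
We choose $\gamma$ small once more, and \eqref{eq:step1} follows from \eqref{eq:nM}.

\medskip

\noindent\textbf{\textit{Step 2: The region of small amplitude.}} We claim that
\begin{equation}\label{eq:step2}
  J(\eps)\leq C\big(\sqrt F+\eps\,n(\eps)^{1/r}+\eps^{\delta-\kappa}J(\eps)^{1+\kappa}\big).
\end{equation}
Let $\chi$ be a smooth cutoff with uniformly bounded derivatives that vanishes on $\cN(\eps)_1$ and equals $1$ outside $\cN(\eps)_2$. The function $(1-\chi)u$ has compact support, so it equals $\cR^+(L-\lambda^2)((1-\chi)u)$. Subtracting this from \eqref{eq:LS} gives
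$$
  \chi u=\cP g+\cR^+\big(\chi f+[L,\chi]u\big).
$$
On the support of $\nabla\chi$ we have $|u|+|\nabla u|\leq C\eps$, so $\|[L,\chi]u\|_r\leq C\eps\,n(\eps)^{1/r}$. Since $s/r=1+\kappa$, we also have $\|\chi f\|_r\leq C\eps^{\delta-\kappa}J(\eps)^{1+\kappa}$. The set $\cN(\eps)_2$ contributes at most $C\eps\,n(\eps)^{1/s}\leq C\eps\,n(\eps)^{1/r}$ to $J(\eps)$. So \eqref{eq:step2} follows from \eqref{eq:LAP}.

\medskip

\noindent\textbf{\textit{Step 3: The choice of the level.}} Put $Y(\eps):=1+J(\eps)+n(\eps)$. We call $\eps\in\{1,\frac12,\frac14,\ldots\}$ admissible if
$$
  \eps^{\delta-\kappa}Y(\eps)^{2\kappa}\leq c_1,
$$
where $c_1\in(0,1)$ is a small constant to be fixed. The level $\eps=1$ is not admissible. Since $u$ is bounded and lies in $L^s$, interior estimates give $Y(\eps)\leq C_u\eps^{-s}$ with a constant depending on $u$. As $\delta-\kappa-2\kappa s>0$, all small $\eps$ are admissible. Let $\eps$ be the largest admissible level. We omit it from the notation for $I,J,n,Y$.

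If $c_1$ is small, the last term in \eqref{eq:step2} is absorbed. Using $\frac1r-\frac12\leq\frac\kappa4$, we get
\begin{equation}\label{eq:J}
  J\leq C\big(\sqrt F+\eps\sqrt n\big)Y^{\kappa/4}.
\end{equation}
Consequently
$$
  I\leq\eps^{\delta-\kappa}J^{2+\kappa}\leq C\eps^{\delta-\kappa}Y^{2\kappa}(F+\eps^2n)\leq Cc_1(F+\eps^2n).
$$
We fix $c_1$ so small that \eqref{eq:step1} yields
\begin{equation}\label{eq:n}
  \eps^2n\leq CF .
\end{equation}
From \eqref{eq:J} and \eqref{eq:n} we obtain $Y\leq C(1+F)\eps^{-2}$. Moreover $J(2\eps)\leq J+2\eps n^{1/s}$, so $Y(2\eps)\leq CY$. The level $2\eps$ is not admissible, and therefore
$$
  c_1\leq C\eps^{\delta-5\kappa}(1+F)^{2\kappa}.
$$
Since $\delta-5\kappa\geq5\kappa$, we conclude that
\begin{equation}\label{eq:eps}
  \eps\geq\frac{c}{1+F},\qquad Y\leq C(1+F)^3 .
\end{equation}

\medskip

\noindent\textbf{\textit{Step 4: The amplitude.}} Let $K:=\|u\|_\infty$ and suppose $K>1$. Then $n(K)\geq|B_1|$ and $n(1)\leq Y$. Proposition~\ref{prop:level} and \eqref{eq:eps} give
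$$
  \theta\int_1^K\frac{dm}{m(\tau_1+\eta\log m)}\leq C+3\log(1+F).
$$
If $\eta=0$, this means $K\leq C(1+F)^{3\tau_1/\theta}$. If $0<\eta\leq\theta/12$, it implies $\log K\leq C(1+F)^{1/4}$. Since $\|u\|_s\leq J+Kn^{1/s}$, we obtain bounds for $\|u\|_q$ for all $q\in[s,\infty]$. For $2<q<s$ we use \eqref{eq:LS} and \eqref{eq:LAP} in the form
$$
  \|u\|_q\leq C_q\big(\|g\|+\|u\|_{r(1+\delta)}^{1+\delta}\big),
$$
noting that $r(1+\delta)\geq s$. This proves the estimates of the theorem when $\|g\|$ is bounded away from zero.

If $F$ is small enough, then \eqref{eq:n} and \eqref{eq:eps} force $n<|B_1|$, that is $n=0$. In this case $|u|<1$, and $\|u\|_s=J\leq C\|g\|$ by \eqref{eq:J}. Interior estimates give $\|u\|_\infty\leq C\|u\|_s$, and the other exponents are treated as before. The proof of the a priori estimates is complete.

\medskip

\noindent\textbf{\textit{Step 5: Existence.}} For $k\in\mathbb N$ consider the map
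$$
  T_k(u):=\cP g+\cR^+\big(1_{B_k}V(\cdot,|u|)u\big).
$$
By (H0) and elliptic regularity it is continuous and compact on $C(\overline{B_k})$. Let $0\leq\alpha\leq1$ and $u=\alpha T_k(u)$. This formula extends $u$ to a scattering solution for $\alpha g$, with $V$ replaced by $\alpha1_{B_k}V$. The a priori estimate applies with constants independent of $\alpha$ and $k$. By the Leray--Schauder theorem, $T_k$ has a fixed point $u_k$.

The extended functions $u_k$ are bounded in $L^q$ for all $q\in(2,\infty]$. By elliptic estimates a subsequence converges locally uniformly to some $u$, which lies in all these spaces. The functions $1_{B_k}V(\cdot,|u_k|)u_k$ are bounded in $L^r$ and converge pointwise to $V(\cdot,|u|)u$. So they converge weakly in $L^r$. By \eqref{eq:LAP} we can pass to the limit in $u_k=T_k(u_k)$, and $u$ solves \eqref{eq:LS}. \qed

\section{Proof of Theorem~\ref{thm:defocusing}}

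The function $\tilde V(x,\mu):=V(x,\min\{\mu,\mu_0\})$ is bounded and satisfies (H0) and (H2). Let $u$ be a scattering solution for $V$ or for $\tilde V$. The open set $\{|u|>\mu_0\}$ is bounded. In this set (H2) gives
$$
  \Delta|u|\geq\Real\frac{\bar u\,\Delta u}{|u|}\geq0 .
$$
By the maximum principle the set is empty. So $V$ and $\tilde V$ have the same scattering solutions, and the result follows from Theorem~\ref{thm:main} applied to $\tilde V$. \qed

\section{Proof of Theorem~\ref{thm:counter}}

We use the dual variational method of \cite{EW,CM} in a class of functions with high angular momentum. Let $\mathsf r_\alpha$ be the rotation by the angle $\alpha$ in the first two coordinates of the ball model. For $k\in\mathbb N$ let $X_k$ consist of all $v\in L^{p'}(B_1)$ with $v\circ\mathsf r_\alpha=e^{ik\alpha}v$ for all $\alpha$. Integration by parts in $\alpha$ shows that
\begin{equation}\label{eq:osc}
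  \Big|\int v\bar\psi\Big|\leq C_jk^{-j}\|v\|_{p'}\|\psi\|_{C^j(\overline{B_1})}\qquad(v\in X_k,\;j\in\mathbb N).
\end{equation}
The operator $\cR:=\frac12(\cR^++\cR^-)$ is symmetric and commutes with rotations. It is compact from $L^{p'}(B_1)$ to $L^p(B_1)$ because $p<2^*$. Put
$$
  \Lambda_k:=\sup\{\langle\cR v,v\rangle:v\in X_k,\;\|v\|_{p'}=1\}.
$$
By \eqref{eq:osc} and compactness we have $\limsup_k\Lambda_k\leq0$. For a lower bound take $\psi=\chi e^{ik\alpha}$. Here $\alpha$ is the angular coordinate, and $\chi\in C_0^\infty(B_1)$ is a fixed nontrivial rotation invariant function supported away from the axis. Then $v=(L-\lambda^2)\psi\in X_k$ satisfies $\cR v=\psi$, $\langle\psi,v\rangle\geq ck^2$ and $\|v\|_{p'}\leq Ck^2$ for large $k$. So $\Lambda_k\geq ck^{-2}$ and $\Lambda_k\to0$.

By compactness the supremum is attained at some $v_k$, and $\cR v_k=\Lambda_k|v_k|^{p'-2}v_k$ in $B_1$. Put
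$$
  f_k:=\Lambda_k^{-\frac{p-1}{p-2}}v_k,\qquad u_k:=\cR f_k,\qquad g_k:=-ic_\lambda\cP^*f_k .
$$
Then $f_k=1_{B_1}|u_k|^{p-2}u_k$, and $u_k=\cP g_k+\cR^+f_k$ by \eqref{eq:Stone}. Since $p<2^*$, elliptic bootstrapping shows that $f_k$ is bounded. So $u_k$ is a scattering solution for $g_k$. From $\|f_k\|_{p'}\to\infty$ we get $\|u_k\|_\infty\to\infty$. On the other hand $\|f_k\|_{p'}$ grows at most polynomially in $k$, and the kernel of $\cP^*$ is smooth on $\overline{B_1}\times S^{N-1}$. So \eqref{eq:osc} gives $\|g_k\|\to0$. \qed

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

The complement of $\mathcal K$ contains a half-space, hence arbitrarily large balls. Weyl sequences supported in these balls show that the spectrum contains $[0,\infty)$.

We may assume that $\mathcal K$ contains the origin and no ball of radius $R_0$. A point outside $\mathcal K$ can be moved to distance more than $1$ from $\mathcal K$ by a path of length $1$. So $\mathcal K_1$ contains no ball of radius $R_0+1$. Put $W_k:=1_{B_k}W$, and choose a compact convex set $\cC$ with smooth boundary such that $\mathcal K\cap\overline{B_k}\subset\cC\subset\mathcal K_1$. We claim that every solution $u\in L^2_{loc}$ of $u=\cP g-\cR^+(W_ku)$ satisfies
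\begin{equation}\label{eq:linear}
  \|u\|_{L^2(B_j)}\leq C_j\|g\|\qquad(j\in\mathbb N).
\end{equation}
Here $C_j$ depends on $R_0$ and $\|W\|_\infty$, is independent of $k$, and is locally uniform in $\lambda$.

To see this, put $R:=R_0+t_0+6$ and $t_1:=t_0+2+2R+j$. For every $x\in\{t<t_0+2\}$, the ball $B(x,R)$ contains a unit ball $B'\subset\{t_0+2<t<t_0+4\}$. So \eqref{eq:Young} holds at every such point. Summing as in Step~1, we get
$$
  \int_{\{t<t_0+2\}}|u|^2\leq C\int_{\{t_0+2\leq t<t_1\}}|u|^2 .
$$
The function $f=-W_ku$ vanishes outside $\cC$, and $u\bar f$ is real. By Proposition~\ref{prop:exterior}, interior estimates and \eqref{eq:optical}, the right-hand side is at most $C_j\|g\|^2$. This proves \eqref{eq:linear}.

For $g=0$, \eqref{eq:linear} and the Fredholm alternative show that $1+\cR^+W_k$ is invertible on $L^2(B_j)$ for $j\geq k$. The free resolvent on $L^2(B_j)$ is norm continuous up to the positive real axis, so the same holds for the resolvent of $L+W_k$. By \eqref{eq:Stone} the imaginary part of its boundary value is
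$$
  c_\lambda\cP_k\cP_k^*,\qquad\cP_k:=(1+\cR^+W_k)^{-1}\cP .
$$
Let $\psi\in L^2(\Hy^N)$ have compact support. By Stone's formula and \eqref{eq:linear}, the spectral measure of $\psi$ for $L+W_k$ has a density on $(0,\infty)$. This density is bounded on compact intervals, uniformly in $k$. Since $L+W_k\to L+W$ in the strong resolvent sense, the spectral measures converge weakly. So the spectral measure of $\psi$ for $L+W$ has a locally bounded density on $(0,\infty)$. Such $\psi$ are dense in $L^2(\Hy^N)$, which finishes the proof. \qed

\end{document}
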